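\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbf B}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\nb}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}

\title[The sharp Besov range for asymptotic stability]{The sharp Besov range for asymptotic stability of small 3D Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical Besov spaces in which smallness of a stationary 3D Navier-Stokes flow guarantees its asymptotic stability in $L^3$. Smallness in $\dot B^{-1+3/p}_{p,q}$ suffices exactly when $p<9$, or $p=9$ and $q\le 3$. The stable flows can be arbitrarily large in weak-$L^3$. Outside this range, and hence in $BMO^{-1}$, there are unstable smooth compactly supported stationary flows which are arbitrarily small, together with their forces. For time-dependent flows the critical exponent is $6$ instead of $9$.
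\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{PNS}
\begin{cases}
\partial_t u-\Delta u+\nb\cdot(u\otimes u+U\odot u)+\nb \pi=0\\
\nb\cdot u=0\\
u(x,0)=u_0
\end{cases}
\end{equation}
on $\R^3\times(0,\I)$. Here $a\odot b=a\otimes b+b\otimes a$, and the background $U$ is a given divergence free field in the weak-$L^3$ space $L^{3,\I}$. It is independent of time unless we say otherwise. If $U$ solves the Navier-Stokes equations with some force, then \eqref{PNS} says that $U+u$ solves them with the same force. The principle that small flows are stable thus leads to the following question:
\begin{quote}
In which scale-invariant norms does smallness of $U$ guarantee that small solutions of \eqref{PNS} stay small and tend to zero?
\end{quote}

Many sufficient conditions are known. They include smallness of $|x||U|$ and $|x|^2|\nb U|$ \cite{BM}, and smallness in Morrey spaces \cite{KY}, pseudomeasures \cite{CK}, capacitary spaces \cite{PhPh} and $L^{3,\I}$ \cite{BBIS,KPS}. Small Landau solutions are treated in \cite{KP,LZZ}, and other singular flows in \cite{BP}. Bradshaw and Wang \cite{BW} proved stability in $L^3$ and in Lorentz spaces for all backgrounds, stationary or not, which are small in $L^{3,\I}$. In the scale of critical Besov spaces
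\[
\BB_{p,q}:=\dot B^{-1+3/p}_{p,q}(\R^3),\qquad 1\le p,q\le\I,
\]
stability was proved by Cunanan, Okabe and Tsutsui \cite{COT} for $p<3$. All of these hypotheses force $R^{-1}\int_{B_R}|U|^2$ to be small on every ball, so they allow no large oscillations. The theory for initial data goes much further: it covers all $p<\I$ \cite{Can} and the larger space $BMO^{-1}$ \cite{KT}.

We show that for backgrounds the answer lies strictly between $p=3$ and $p=\I$. The relevant quantity is
\begin{equation}\label{X}
\|U\|_X:=\Big\|\sum_{j\in\Z}2^{-2j}|\Delta_jU|^3\Big\|_{L^{3,\I}}^{1/3},
\end{equation}
where $\Delta_j$ are the Littlewood-Paley blocks. By Lemma \ref{embed}, it is controlled by $\|U\|_{L^{3,\I}}$, and by $\|U\|_{\BB_{p,q}}$ whenever
\begin{equation}\label{range}
p<9,\qquad\text{or}\qquad p=9\ \text{ and }\ q\le3.
\end{equation}
For $3<r<\I$, let $K_r$ be the space of continuous $u:(0,\I)\to L^{r,\I}$ for which
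\[
\|u\|_{K_r}=\sup_{t>0}t^{\frac12-\frac3{2r}}\|u(t)\|_{L^{r,\I}}<\I.
\]
We begin with well-posedness.

\begin{theorem}[Global well-posedness]\label{thm.gwp}
Let $3<r<\I$ and $1\le\mu\le\I$. There are $\e_1,\e_2,C>0$, depending only on $r$ and $\mu$, with the following property. Suppose $U\in L^{3,\I}$ and $u_0\in L^{3,\mu}$ are divergence free and
\[
\|U\|_X\le\e_1,\qquad \|u_0\|_{\BB_{r,\I}}\le\e_2 .
\]
Then \eqref{PNS} has exactly one global mild solution with $\|u\|_{K_r}\le C\e_2$, and
\[
\sup_{t>0}\|u(t)\|_{L^{3,\mu}}\le C\|u_0\|_{L^{3,\mu}} .
\]
\end{theorem}

No constant here depends on $\|U\|_{L^{3,\I}}$. Since $L^{3,\mu}\subset\BB_{r,\I}$, the theorem applies to all data which are small in $L^{3,\mu}$.

\begin{theorem}[Asymptotic stability]\label{thm.stab}
In the setting of Theorem \ref{thm.gwp}, assume that $\mu<\I$, or that $\mu=\I$ and $u_0$ lies in the closure of $C_c^\I$ in $L^{3,\I}$. Then
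\[
\lim_{t\to\I}\|u(t)\|_{L^{3,\mu}}=0 .
\]
\end{theorem}

Some restriction on $u_0$ is needed when $\mu=\I$; see \cite[Theorem 1.3]{BW}.

Here is the idea behind \eqref{X}. A wave in $U$ with frequency $k$ and amplitude $k\eta$ has Reynolds number $\eta$. A slowly varying perturbation $w$ excites oscillations of sizes $\eta w$, $\eta^2w$, and so on. Multiplying these by $U$ gives slowly varying stresses of sizes $k\eta^2w$, $k\eta^3w$, and so on. For stationary $U$ the first stress cancels. What has to be small in weak-$L^3$ is therefore $k\eta^3$, rather than the amplitude $k\eta$.

We turn this into a resolvent estimate by subtracting from each block of $w$ the oscillation forced by $U$. This device is the paracontrolled ansatz of Gubinelli, Imkeller and Perkowski \cite{GIP}, which builds on Bony's calculus \cite{Bony}. The cancellation takes the form of the divergence identity \eqref{null}. We then run Kato's iteration \cite{Kato} with the linearized semigroup, as is done in \cite{BM,LZZ}.

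The second stress does not cancel, and it can destabilize the flow. Call a smooth bounded background \emph{unstable} if there is $\delta>0$ such that some divergence free data of arbitrarily small $L^3$ norm generate strong solutions of \eqref{PNS} with $\|u(t)\|_{L^3}\ge\delta$ at some time.

\begin{theorem}[Failure of stability]\label{thm.unst}
Suppose $p>9$, or $p=9$ and $q>3$. For every $\e>0$ there are $U,P,f\in C_c^\I(\R^3)$ with
\[
-\Delta U+\nb\cdot(U\otimes U)+\nb P=f,\qquad\nb\cdot U=0,\qquad
\|U\|_{\BB_{p,q}}+\|f\|_{\dot B^{-3+3/p}_{p,q}}<\e,
\]
such that $U$ is unstable. The linearization at $U$ has an exponentially growing eigenmode in $L^2$.
\end{theorem}

Together, the three theorems show that \emph{smallness of a stationary flow in $\BB_{p,q}$ implies its $L^3$-asymptotic stability if and only if \eqref{range} holds.} In particular, the Koch-Tataru condition is not sufficient for backgrounds. For a wave packet of unit width, frequency $k\gg1$ and amplitude $k^\theta$, the earlier criteria apply when $\theta<0$. Ours applies when $\theta<2/3$, while smallness in $BMO^{-1}$ holds when $\theta<1$. This threshold differs from the one for solving the stationary equations with a given small force, a problem which is ill-posed for $p>3$ \cite{Tsu}.

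The instability is a localized form of the anisotropic kinetic alpha effect, found by Frisch, She and Sulem \cite{FSS} through formal expansions about periodic flows. The vanishing of its leading order for time-independent flows also goes back to their work. A rigorous treatment of the magnetic analogue is in \cite{GV}. In our proof we design an effective equation with an explicit growing mode, and then replace its coefficient, one small piece at a time, by oscillating flows.

Stationarity is essential for the exponent $9$.

\begin{theorem}[Time-dependent backgrounds]\label{thm.time}\

\noindent\textup{(a)} Let $p<6$ and $1\le\mu\le\I$. There are $\e_1,\e_2,C>0$ such that, if $U\in L^\I(0,\I;L^{3,\I})$ and $u_0$ are divergence free with
\[
\sup_t\|U(t)\|_{\BB_{p,\I}}\le\e_1,\qquad\|u_0\|_{L^{3,\mu}}\le\e_2,
\]
then \eqref{PNS} has a global mild solution with $\sup_t\|u(t)\|_{L^{3,\mu}}\le C\|u_0\|_{L^{3,\mu}}$. It tends to zero in $L^{3,\mu}$ if $u_0$ is as in Theorem \ref{thm.stab}.

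\noindent\textup{(b)} Suppose $p>6$, or $p=6$ and $q>2$. Then there are smooth, time-periodic, unstable backgrounds, compactly supported in space, with $\sup_t\|U(t)\|_{\BB_{p,q}}$ arbitrarily small.
\end{theorem}

Part (a) needs only standard product estimates. We leave open the time-dependent case $p=6$, $q\le2$. We also make no claim about large Landau solutions, or about arbitrarily large finite energy perturbations of the backgrounds in Theorem \ref{thm.gwp}.

\bigskip
\noindent\textbf{Organization:} Section \ref{sec.pre} collects notation and tools. In Section \ref{sec.fp} we prove the resolvent estimate and construct the solutions. Decay and instability are proved in Section \ref{sec.as}.

\section{Definitions and preliminaries}\label{sec.pre}

For $1<m<\I$ we regard the Lorentz spaces $L^{m,\mu}$ as Banach spaces, and we use real interpolation and the H\"older and Young inequalities in them \cite{ON}. We write $\PP$ for the Leray projector and $M$ for the Hardy-Littlewood maximal operator. Set
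\[
B(u,v)(t)=-\int_0^te^{(t-\tau)\Delta}\PP\nb\cdot(u\otimes v)\,d\tau .
\]
A \emph{mild solution} of \eqref{PNS} is a solution of
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+B(u,u)+B(U,u)+B(u,U).
\end{equation}

Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Let $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. The norm of $g$ in $\dot B^s_{p,q}$ is the $\ell^q(\Z)$ norm of $2^{js}\|\Delta_jg\|_{L^p}$; see \cite{BCD} for the basic theory. The spaces $\BB_{p,q}$ increase with $p$ and $q$, and $L^{3,\I}\subset\BB_{p,\I}$ for $p>3$.

\begin{lemma}\label{embed}
If \eqref{range} holds, then $\|U\|_X\lesssim\|U\|_{\BB_{p,q}}$. In particular, $\|U\|_X\lesssim\|U\|_{L^{3,\I}}$.
\end{lemma}

\begin{proof}
Put $h_j=2^{-2j}|\Delta_jU|^3$. The case $p=9$ follows from $\sum_j\|h_j\|_{L^3}=\|U\|_{\BB_{9,3}}^3$. Otherwise we may assume $3<p<9$ and $\|U\|_{\BB_{p,\I}}=1$. Then $\|h_j\|_{L^\I}\lesssim2^j$ and $\|h_j\|_{L^{p/3}}\le2^{j(1-9/p)}$. Given $\alpha>0$, choose $N$ with $2^N\sim\alpha$ and $\sum_{j\le N}h_j\le\alpha/2$. Chebyshev's inequality gives
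\[
\Big|\Big\{\sum_jh_j>\alpha\Big\}\Big|\lesssim\big(\alpha^{-1}2^{N(1-9/p)}\big)^{p/3}\sim\alpha^{-3}.\qedhere
\]
\end{proof}

\subsection{A scale of sequence norms}

Let $\kappa_j(x)=2^{3j}(1+2^j|x|)^{-4}$, so that $\kappa_j*|g|\lesssim Mg$. If $\hat g$ is supported in $|\xi|\le2^{j+2}$, then $g=S_{j+2}g$, and so
\begin{equation}\label{peetre}
|g|\lesssim\kappa_j*|g|,\qquad |g(x-y)|+2^{-j}|\nb g(x-y)|\lesssim(1+2^j|y|)^4Mg(x).
\end{equation}

Fix $3/2<m<\I$. For $\nu=0,1,2,3$ and sequences of functions $(g_j)_{j\ge0}$, define
\[
\frac1{m_\nu}=\frac1m+\frac\nu9,\qquad Z_\nu=L^{m_\nu,\I}+L^{m,\I},\qquad
\|(g_j)\|_{[\nu]}=\Big\|\,\big\|(2^{j\nu/3}g_j)\big\|_{\ell^{3/\nu}}\Big\|_{Z_\nu}.
\]
Note that $m_3>1$, and that $L^{s,\I}\subset Z_\nu$ for $m_\nu\le s\le m$.

\begin{lemma}\label{seq}
Let $\nu\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] $\|(\eta_jg_j)\|_{[\nu+1]}\lesssim\|(2^{j/3}\eta_j)\|_{L^{9,\I}(\ell^3)}\|(g_j)\|_{[\nu]}$.
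\item[(b)] $\|(Mg_j)\|_{[\nu]}\lesssim\|(g_j)\|_{[\nu]}$.
\item[(c)] $\big\|\sum_{j\ge0}2^{-j/3}\kappa_j*h\big\|_{Z_\nu}\lesssim\|h\|_{Z_{\nu+1}}$.
\item[(d)] If each $\hat g_j$ is supported in $|\xi|\le2^{j+2}$, then
\[
\|(g_j)\|_{[\nu]}\le\Big\|\sum_j2^{j\nu/3}|g_j|\Big\|_{Z_\nu}\lesssim\Big\|\sup_j2^{j(\nu+1)/3}|g_j|\Big\|_{Z_{\nu+1}}\le\|(g_j)\|_{[\nu+1]}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is H\"older's inequality in $j$ and then in $x$. The Fefferman-Stein inequality \cite{FS} says that $M$ is bounded on $L^s(\ell^\rho)$ for $1<s<\I$ and $1<\rho\le\I$. By interpolation it is bounded on $L^{s,\I}(\ell^\rho)$, and this gives (b). The kernel in (c) is at most $C\min\{|x|^{-8/3},|x|^{-4}\}$. It lies in $L^{9/8,\I}\cap L^1$, so (c) follows from Young's inequality. Part (d) follows from (c) and \eqref{peetre}.
\end{proof}

\subsection{Tools for the instability}

\begin{lemma}\label{osc}
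Let $b\in C_c^\I$, $\zeta\in\R^3\setminus\{0\}$ and $b_k=b\,e^{ik\zeta\cdot x}$. Let $2\le p<\I$ and $-3+3/p<s<0$. As $k\to\I$ we have $\|b_k\|_{H^{-1}}=O(k^{-1})$. Moreover, the sum of $2^{js}\|\Delta_jb_k\|_{L^p}$ over the window $k|\zeta|/4\le2^j\le4k|\zeta|$ is at most $C_{s,\zeta}k^s\|b\|_{L^p}$, and the sum over all other $j$ is $O(k^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
The first claim follows from Plancherel's theorem, and the second from $\|\Delta_jb_k\|_{L^p}\lesssim\|b\|_{L^p}$. Outside the window, the Hausdorff-Young inequality and the rapid decay of $\hat b$ give $\|\Delta_jb_k\|_{L^p}\le C_N2^{j(3-3/p)}(k+2^j)^{-N}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1.5]{Henry}}]\label{henry}
Let $\Phi$ be a continuous map from a neighborhood of $0$ in a Banach space into that space. Suppose $\Phi(x)=\mathcal Mx+O(\|x\|^2)$, where $\mathcal M$ is bounded and linear with spectral radius greater than $1$. Then there is $\delta>0$ such that some points $x$ arbitrarily close to $0$ satisfy $\|\Phi^n(x)\|\ge\delta$ for some $n$.
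\end{theorem}

\section{A fixed point argument}\label{sec.fp}

\subsection{Resolvent estimates}

Let $\Sigma=\{\la\ne0:|\arg\la|<3\pi/4\}$. For $\la\in\Sigma$ set
\[
G_\la=(\la-\Delta)^{-1}\PP\nb\cdot\ ,\qquad T_\la w=G_\la(U\odot w).
\]
We first take $1/2\le|\la|\le2$ and use the blocks $P_0=S_0$ and $P_j=\Delta_j$, $j\ge1$. We write $g_j=P_jg$. Since $|\la+|\xi|^2|\gtrsim1+|\xi|^2$, the kernel $\Gamma_j$ of $P_jG_\la$ satisfies
\begin{equation}\label{kernel}
2^j|\Gamma_j|+|\nb\Gamma_j|\lesssim\kappa_j\quad(j\ge0),\qquad
|\Gamma_j(y)|\le C_N2^{2j}(1+2^j|y|)^{-N}\quad(j\ge1).
\end{equation}
For $j=0$ this holds because the symbol is a test function times a function which is homogeneous of degree one and smooth away from the origin.

Let $\mathcal W$ be the set of $g$ with $\|g\|_{\mathcal W}:=\|\sup_j2^j|g_j|\|_{Z_3}<\I$. By Lemma \ref{seq}(d),
\begin{equation}\label{W}
\|g\|_{L^{m,\I}}\le\Big\|\sum_j|g_j|\Big\|_{Z_0}\lesssim\|(g_j)\|_{[1]}\lesssim\|(g_j)\|_{[2]}\lesssim\|g\|_{\mathcal W}.
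\end{equation}
The bounds $|P_jG_\la F|\lesssim2^{-j}MF$ and $|P_j(\la-\Delta)^{-1}a|\lesssim2^{-j}Ma$ give
\begin{equation}\label{GW}
\|G_\la F\|_{\mathcal W}\lesssim\|F\|_{Z_3},\qquad\|(\la-\Delta)^{-1}a\|_{\mathcal W}\lesssim\|a\|_{Z_3}.
\end{equation}

\begin{proposition}\label{prop.res}
Let $3/2<m<\I$. There are $\e_0,C>0$, depending only on $m$, with the following property. Let $U\in L^{3,\I}$ be divergence free with $\|U\|_X\le\e_0$, and let $\la\in\Sigma$ with $1/2\le|\la|\le2$. Then $I+T_\la$ is invertible on $L^{m,\I}$. If $g\in\mathcal W$ and $w=(I+T_\la)^{-1}g$, then
\begin{equation}\label{apriori}
\|w\|_{L^{m,\I}}+\|(w_j)\|_{[1]}\le C\|g\|_{\mathcal W}.
\end{equation}
\end{proposition}

\begin{proof}
Write $G=G_\la$ and $\e=\|U\|_X\le1$. In Steps 1--4 we prove \eqref{apriori} for any $w,g\in\mathcal W$ with
\begin{equation}\label{reseq}
w+G(U\odot w)=g.
\end{equation}

\smallskip\noindent\emph{Step 1: Notation.} Let $V_j=(\la-\Delta)^{-1}U_j$ and
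\[
\eta_j=2^{-j}\sum_{0\le l\le j+2}MU_l,\qquad d_j=\sum_{0\le l\le j+2}2^{l-j}Mw_l,\qquad
\rho_j=w_j+S_jw\cdot\nb V_j .
\]
We have $|V_j|+|\nb V_j|\lesssim2^{-j}\min\{MU_j,MU\}$. The three quantities to be estimated are
\[
N_0=\|w\|_{L^{m,\I}},\qquad N_1=\|(w_j)\|_{[1]},\qquad N_2=\|(\rho_j)\|_{[2]} .
\]
They are finite. This follows from \eqref{W} and Lemma \ref{seq}(d), because $2^j|S_jw\cdot\nb V_j|\lesssim Mw\,MU\in L^{m_3,\I}$.

H\"older's inequality gives $|S_0U|^3\lesssim\sum_{j\le0}2^{-2j}|\Delta_jU|^3$. Hence $(2^{-2l/3}U_l)_{l\ge0}$ has norm $O(\e)$ in $L^{9,\I}(\ell^3)$. Now
\[
2^{j/3}\eta_j=\sum_{l\le j+2}2^{-\frac23(j-l)}M(2^{-2l/3}U_l),\qquad
2^{j/3}d_j=\sum_{l\le j+2}2^{-\frac23(j-l)}M(2^{l/3}w_l).
\]
Young's inequality for sequences and the Fefferman-Stein inequality therefore yield
\begin{equation}\label{etad}
\|(2^{j/3}\eta_j)\|_{L^{9,\I}(\ell^3)}\lesssim\e,\qquad\|(d_j)\|_{[1]}\lesssim N_1 .
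\end{equation}
Since $|w_j|\le|\rho_j|+C\eta_jMw$, Lemma \ref{seq} and \eqref{W} give
\begin{equation}\label{N01}
N_0\lesssim N_1\lesssim N_2+\e N_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: Low frequencies of $w$.} We have $P_j(U_l\odot w_{l'})=0$ if $|l-l'|\ge3$ and $\max\{l,l'\}\ge j+3$. Thus
\begin{equation}\label{split}
P_j(U\odot w)=P_j\Big(S_{j+2}U\odot S_jw+S_jU\odot(w_{j+1}+w_{j+2})+\sum_{n>j}R_n\Big),
\end{equation}
where
\[
R_n=\sum_{(l,l')\in I_n}U_l\odot w_{l'},\qquad I_n=\{(l,l'):\min\{l,l'\}=n,\ |l-l'|\le2\}.
\]
The series is dominated by a multiple of $MU\sum_l|w_l|\in L^{m_3,\I}$.

Since $U$ is divergence free, $P_jG(S_{j+2}U\odot c)=c\cdot\nb V_j$ for every constant vector $c$. Taking $c=S_jw(x)$, we find that $P_jG(S_{j+2}U\odot S_jw)-S_jw\cdot\nb V_j$, evaluated at $x$, equals
\[
\int\Gamma_j(y)\Big(S_{j+2}U(x-y)\odot\big(S_jw(x-y)-S_jw(x)\big)\Big)\,dy .
\]
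By \eqref{peetre}, the two factors in the product are $O((1+2^j|y|)^42^j\eta_j(x))$ and $O((1+2^j|y|)^5d_j(x))$. For $j\ge1$ the integral is thus $O(\eta_jd_j)$, by \eqref{kernel}. For $j=0$, both terms of the difference are $O(M(\eta_0d_0))$, because $|S_0w|\le d_0$. The second term in \eqref{split} contributes $O(M(\eta_jd_j))$ after $G$ is applied. Hence \eqref{reseq} gives
\begin{equation}\label{rho}
|\rho_j|\le|g_j|+CM(\eta_jd_j)+\Big|P_jG\sum_{n>j}R_n\Big| .
\end{equation}

\smallskip\noindent\emph{Step 3: The cancellation.} We sum over the repeated coordinate indices $h,i,k$. Set
\[
Q_n^{ik}=\sum_{(l,l')\in I_n}\Big(\tfrac12\delta_{ik}\big(\la V_l\odot V_{l'}+\partial_hV_l\odot\partial_hV_{l'}\big)-\partial_iV_l\odot\partial_kV_{l'}\Big).
\]
Then $|Q_n|\lesssim\eta_n^2$. Both the set $I_n$ and the product $\odot$ are symmetric, so
\begin{equation}\label{null}
\partial_iQ_n^{ik}=\sum_{(l,l')\in I_n}(\la V_l-\Delta V_l)\odot\partial_kV_{l'}=\sum_{(l,l')\in I_n}U_l\odot\partial_kV_{l'} .
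\end{equation}
Insert $w_{l'}=\rho_{l'}-S_{l'}w\cdot\nb V_{l'}$ into $R_n$. Using \eqref{null} we obtain $R_n=A_n-\partial_iD_n^i$, where $D_n^i=Q_n^{ik}S_nw^k$ and
\[
A_n=\sum_{(l,l')\in I_n}U_l\odot\big(\rho_{l'}-(S_{l'}w-S_nw)\cdot\nb V_{l'}\big)+Q_n^{ik}\partial_iS_nw^k .
\]
These terms satisfy
\[
|D_n|\lesssim\eta_n^2Mw,\qquad|A_n|\lesssim2^n\eta_n\big(|\rho_n|+|\rho_{n+1}|+|\rho_{n+2}|\big)+2^n\eta_n^2d_n .
\]
Put $A=\sum_n|A_n|$. By Lemma \ref{seq}(a) and \eqref{etad},
\begin{equation}\label{AD}
\|A\|_{Z_3}\lesssim\e N_2+\e^2N_1,\qquad\|(D_n)\|_{[2]}\lesssim\e^2N_0 .
\end{equation}

\smallskip\noindent\emph{Step 4: Closing the estimate.} By \eqref{kernel},
\[
\Big|P_jG\sum_{n>j}R_n\Big|\lesssim2^{-j}\kappa_j*A+M\Big(\sum_{n>j}|D_n|\Big).
\]
The $[2]$-norm of the first term is $O(\|A\|_{Z_3})$, by Lemma \ref{seq}(c). That of the second is $O(\|(D_n)\|_{[2]})$, by Lemma \ref{seq}(b) and Young's inequality for sequences. Also $\|(M(\eta_jd_j))\|_{[2]}\lesssim\e N_1$. So \eqref{rho}, \eqref{AD} and \eqref{W} give
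\[
N_2\lesssim\|g\|_{\mathcal W}+\e(N_0+N_1+N_2).
\]
For small $\e$, this and \eqref{N01} imply \eqref{apriori}.

\smallskip\noindent\emph{Step 5: Invertibility.} By \eqref{W} and \eqref{GW}, $G$ maps $Z_3$ to $L^{m,\I}$. Multiplication by $U$ maps $L^{m,\I}$ back to $Z_3$. Thus $T'F=U\odot GF$ is bounded on $Z_3$. Suppose $F+\theta T'F=F_0$ with $0\le\theta\le1$. Then $w=GF$ solves \eqref{reseq} with background $\theta U$ and $g=GF_0$. By \eqref{apriori},
\[
\|F\|_{Z_3}\lesssim(1+\|U\|_{L^{3,\I}})\|F_0\|_{Z_3},
\]
uniformly in $\theta$. By the method of continuity, $I+T'$ is invertible. Hence so is $I+T_\la$, with inverse $g\mapsto g-G(I+T')^{-1}(U\odot g)$. This formula shows that $w\in\mathcal W$ whenever $g\in\mathcal W$, so \eqref{apriori} applies to $w$.
\end{proof}

Define $\mathcal R(\la)=(I+T_\la)^{-1}(\la-\Delta)^{-1}$ and $\mathcal G(\la)=(I+T_\la)^{-1}G_\la$.

\begin{corollary}\label{cor.res}
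Let $3/2<m<\I$, $1\le\mu\le\I$, $3<r\le\I$ and $1/s=1/m+1/r$. If $\|U\|_X$ is small enough in terms of $m$, then $\mathcal R$ and $\mathcal G$ are analytic on $\Sigma$, and
\begin{equation}\label{R1}
\|\mathcal R(\la)a\|_{L^{m,\mu}}\lesssim|\la|^{-1}\|a\|_{L^{m,\mu}},\qquad
\|\mathcal G(\la)F\|_{L^{m,\mu}}\lesssim|\la|^{-\frac12+\frac3{2r}}\|F\|_{L^{s,\mu}} .
\end{equation}
If $m>3$, then also
\begin{equation}\label{R2}
\|\mathcal R(\la)a\|_{L^{m,\I}}\lesssim|\la|^{-\frac12-\frac3{2m}}\|a\|_{\BB_{m,\I}} .
\end{equation}
The constants do not depend on $U$.
\end{corollary}

\begin{proof}
The scaling $U\mapsto2^nU(2^n\cdot)$ preserves $\|U\|_X$, so we may assume $1/2\le|\la|\le2$. Analyticity follows from that of $(\la-\Delta)^{-1}$. Since $L^{m,\I}$ and $L^{s,\I}$ embed in $Z_3$, the bounds \eqref{GW} and \eqref{apriori} give \eqref{R1} for $\mu=\I$.

The inverses obtained for different $m$ are compatible. Indeed, with $U$ replaced by $\theta U$ they are real analytic in $\theta\in[0,1]$, and for small $\theta$ they are given by the same Neumann series. Real interpolation between two exponents on either side of $m$ now gives \eqref{R1} for all $\mu$.

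Finally, \eqref{R2} follows from \eqref{apriori} and
\[
\sum_{j\ge0}2^j\|P_j(\la-\Delta)^{-1}a\|_{L^m}\lesssim\Big(\sum_{j\le0}2^{j(1-3/m)}+\sum_{j\ge1}2^{-3j/m}\Big)\|a\|_{\BB_{m,\I}} .\qedhere
\]
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm.gwp}]
Choose $\e_1$ so that Corollary \ref{cor.res} applies with $m=2,3,r$. Define
\[
E(t)=\frac1{2\pi i}\int e^{\la t}\mathcal R(\la)\,d\la,\qquad H(t)=\frac1{2\pi i}\int e^{\la t}\mathcal G(\la)\,d\la,
\]
where the contour is the boundary of $\{|\la|\ge1/t,\ |\arg\la|\le2\pi/3\}$, oriented upward. These operators are norm continuous for $t>0$, and their Laplace transforms are $\mathcal R$ and $\mathcal G$. For $m=2,3,r$ and $1\le\mu'\le\I$, the corollary gives
\begin{equation}\label{EH}
\begin{gathered}
\|E(t)a\|_{L^{m,\mu'}}\lesssim\|a\|_{L^{m,\mu'}},\qquad\|E(\cdot)a\|_{K_r}\lesssim\|a\|_{\BB_{r,\I}},\\
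\|H(t)(v\otimes v')\|_{L^{m,\mu'}}\lesssim t^{-\frac12-\frac3{2r}}\|v\|_{L^{r,\I}}\|v'\|_{L^{m,\mu'}} .
\end{gathered}
\end{equation}
Put $\mathcal N(u,v)(t)=-\int_0^tH(t-\tau)(u\otimes v)\,d\tau$. For $u\in K_r$, equation \eqref{mild} is equivalent to
\begin{equation}\label{mild2}
u=E(\cdot)u_0+\mathcal N(u,u).
\end{equation}
To see this, denote Laplace transforms in time by a tilde and put $F=u\otimes u$. For $\la>0$ we have $\tilde u(\la)\in L^{r,\I}$ and $\tilde F(\la)\in L^{r/2,\I}$. The two equations transform into
\[
(I+T_\la)\tilde u=(\la-\Delta)^{-1}u_0-G_\la\tilde F\qquad\text{and}\qquad\tilde u=\mathcal R(\la)u_0-\mathcal G(\la)\tilde F .
\]
These are equivalent because $I+T_\la$ is invertible on $L^{r,\I}$. All terms of \eqref{mild} and \eqref{mild2} are continuous in $t>0$ as distributions, so they are determined by their transforms.

Let $Y$ be $K_r$, or the space of bounded continuous functions on $(0,\I)$ with values in $L^2$ or in $L^{3,\mu}$. In each case, \eqref{EH} and a beta integral give
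\[
\|\mathcal N(u,v)\|_Y\lesssim\|u\|_{K_r}\|v\|_Y .
\]
Take $Y=K_r$ and $\e_2$ small. The contraction principle gives a solution of \eqref{mild2} which is unique in the ball $\|u\|_{K_r}\le C\e_2$. After decreasing $\e_2$, the linear map $\mathcal N(u,\cdot)$ has norm at most $1/2$ on all three spaces $Y$. Hence
\begin{equation}\label{Lambda}
\Lambda a=\sum_{n\ge0}\mathcal N(u,\cdot)^nE(\cdot)a
\end{equation}
is bounded from $\BB_{r,\I}$ to $K_r$, from $L^2$ to $L^\I_tL^2$, and from $L^{3,\mu}$ to $L^\I_tL^{3,\mu}$. Since $u=\Lambda u_0$, the proof is complete.
\end{proof}

\subsection{Modifications when $U$ depends on time}\label{sec.time}

We now construct the solution in Theorem \ref{thm.time}(a). We may assume $4\le p<6$. Fix $\bar p\in(p,6)$ and put $\sigma=1-3/\bar p$, so that $0<\sigma<3/\bar p$. For a field $b$ set
\[
[b]=\sup_{t>0,\ j\in\Z}2^{-j\sigma}\|S_jb(t)\|_{L^{\bar p,1}} .
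\]
Bernstein's inequality and interpolation give $[b]\lesssim\sup_t\|b\|_{\BB_{p,\I}}\lesssim\sup_t\|b\|_{L^{3,\I}}$.

For $m\in\{2,3,4\}$ let $1/s=1/m+1/\bar p$ and $\mathcal E_m=\dot B^{3/\bar p}_{s,\I}$, which embeds in $L^{m,\I}$. We have
\[
\Delta_j(b\otimes v)=\Delta_j(S_{j+2}b\otimes S_jv)+\sum_{l>j}\Delta_j(S_{l+2}b\otimes\Delta_lv).
\]
Since $1/s+1/\bar p<1$, the H\"older and Bernstein inequalities give
\[
\|\Delta_j(b\otimes v)\|_{L^s}\lesssim[b]\Big(2^{j\sigma}\|v\|_{L^{m,\I}}+\sum_{l>j}2^{l\sigma}\min\big\{\|\Delta_lv\|_{L^{m,\I}},\,2^{3j/\bar p}\|\Delta_lv\|_{L^s}\big\}\Big).
\]
For $v\in\mathcal E_m$ the large bracket is $O(2^{j\sigma}\|v\|_{\mathcal E_m})$, because $\sigma<3/\bar p$. For $v=e^{t\Delta}a$ it is $O((2^{j\sigma}+t^{-\sigma/2})\|e^{t\Delta/2}a\|_{L^{m,\I}})$. Moreover, for $\theta\in\{0,1/4\}$,
\[
\int_0^t2^je^{-c4^j(t-\tau)}(2^{j\sigma}+\tau^{-\sigma/2})\tau^{-\theta}\,d\tau\lesssim2^{-3j/\bar p}\,t^{-\theta}.
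\]
It follows that
\begin{equation}\label{bil}
\sup_tt^\theta\|B(b,e^{t\Delta}a+w)\|_{\mathcal E_m}\lesssim[b]\,\sup_tt^\theta\big(\|e^{t\Delta}a\|_{L^{m,\I}}+\|w\|_{\mathcal E_m}\big).
\end{equation}
The same holds with the arguments of $B$ exchanged.

Write $u=e^{t\Delta}u_0+w$ and use \eqref{bil} with $m=3$ and $\theta=0$. Since $[u]\lesssim\|u_0\|_{L^{3,\I}}+\sup_t\|w\|_{\mathcal E_3}$, the contraction principle solves \eqref{mild} for $w$ in a small ball of $L^\I_t\mathcal E_3$, and $[u]\lesssim\e_2$.

With this $u$ fixed, let $v=\Lambda a$ be the Neumann series solution of
\[
v=e^{t\Delta}a+B(u,v)+B(U,v)+B(v,U).
\]
Then $u=\Lambda u_0$. By \eqref{bil} with $\theta=0$, the map $\Lambda$ is bounded from $L^{m,\I}$ to $L^\I_tL^{m,\I}$ for $m=2,3,4$. By interpolation it is bounded from $L^{3,\mu}$ to $L^\I_tL^{3,\mu}$, which is the asserted estimate. Taking $m=3$ and $\theta=1/4$, we also get
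\begin{equation}\label{decay2}
\|\Lambda a(t)\|_{L^{3,\I}}\lesssim t^{-1/4}\|a\|_{L^2}.
\end{equation}

\section{Asymptotic stability and its failure}\label{sec.as}

The decay statements follow quickly from the bounds on $\Lambda$. The rest of the section is devoted to instability.

\begin{proof}[Proof of Theorem \ref{thm.stab} and of the decay in Theorem \ref{thm.time}(a)]
In both cases $u=\Lambda u_0$, where $\Lambda:L^{3,\mu}\to L^\I_tL^{3,\mu}$ is linear and bounded. It is defined on all vector fields, divergence free or not. Since $u_0$ is a limit of test functions in $L^{3,\mu}$, it suffices to show that $\Lambda a(t)\to0$ in $L^{3,\mu}$ for $a\in C_c^\I$.

In the stationary case, $\Lambda a(t)$ is bounded in $L^2$ and tends to zero in $L^{r,\I}$, so interpolation gives the claim. In the time-dependent case, the distribution function of $\Lambda a(t)$ at level $\alpha$ is at most $C\min\{\alpha^{-2},\alpha^{-4},t^{-3/4}\alpha^{-3}\}$, by \eqref{decay2}. The claim follows directly if $\mu=\I$, and by dominated convergence otherwise.
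\end{proof}

\subsection{An unstable effective equation}

We prove Theorems \ref{thm.unst} and \ref{thm.time}(b) together. Put $d=3$ for the first and $d=2$ for the second. Functions are defined on $\R^3\times\T$, where $\T=\R/2\pi\Z$, and \emph{when $d=3$ they are all independent of time.} We use the complex spaces of divergence free fields
\[
\mathcal H=L^2(\T;L^2_\sigma),\qquad\mathcal F=L^2(\T;H^{-1}_\sigma),\qquad\mathcal V=\{w\in L^2(\T;H^1_\sigma):\partial_tw\in\mathcal F\}.
\]

A \emph{coefficient} is a smooth, compactly supported, real field $\gamma$ of linear maps from vectors to symmetric matrices. We identify a vector field $W$ with the coefficient $w\mapsto W\odot w$. Define
\[
L_\gamma(\la):\mathcal V\to\mathcal F,\qquad L_\gamma(\la)w=(\la+\partial_t-\Delta)w+\PP\nb\cdot(\gamma w).
\]
We call $\la$ an \emph{eigenvalue} of $\gamma$ if $L_\gamma(\la)$ is not injective. For $\operatorname{Re}\la>0$ this operator is a compact perturbation of an isomorphism, by the Aubin-Lions lemma, and it is invertible for large real $\la$. By the analytic Fredholm theorem, the eigenvalues in $\operatorname{Re}\la>0$ are isolated. Let $\D=\{|\la-1|<1/2\}$.

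Put $c_3=1/\sqrt2$ and $c_2=1/2$. A coefficient $\beta$ is \emph{elementary}, with \emph{amplitude} $a\in C_c^\I(\R^3;\R)$, if
\begin{equation}\label{elem}
\beta w=\pm c_d\,a(x)^d\,(w\cdot n)\,e\otimes e
\end{equation}
for some orthogonal unit vectors $n$ and $e$.

\begin{lemma}\label{alpha}
There is a finite sum $\alpha$ of elementary coefficients which has the eigenvalue $1$.
\end{lemma}

\begin{proof}
Let $\mathsf S=\operatorname{diag}(1,1,-2)$, $Y=x\cdot\mathsf Sx$, $\Theta=x\times\mathsf Sx$ and $\varrho=|x|$. The function $Y$ and the components of $\Theta$ are harmonic quadratic forms. Choose a positive smooth radial function $h$ with $h=1$ for $\varrho\le1$ and $h=\varrho^{-5}$ for $\varrho\ge2$. Choose a positive smooth radial function $g$ which decays exponentially and solves $g''+6g'/\varrho=g$ for $\varrho\le1$ and for $\varrho\ge2$. For instance, use the spherical mean of $e^{x_1}$ in $\R^7$ on the first region, and the fundamental solution of $1-\Delta$ in $\R^7$ on the second. Set
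\[
w_*=\curl(h\Theta)+g\Theta=-(3h+\varrho h')\mathsf Sx+\frac{h'}\varrho Yx+g\Theta .
\]
This is a smooth field in $H^1_\sigma$. We have $x\cdot w_*=-3hY$ and $\Theta\cdot w_*=g|\Theta|^2$. Since $Y$ and $\Theta$ vanish together only at the origin, $w_*(x)\ne0$ for $x\ne0$.

The field $\curl(h\Theta)$ equals $\nb(-\frac32Y)$ for $\varrho\le1$ and $\nb(\varrho^{-5}Y)$ for $\varrho\ge2$, and both potentials are harmonic. Also $\Delta(g\Theta)=(g''+6g'/\varrho)\Theta$. So for a suitable smooth radial $\varphi$, the field
\[
f_*=(1-\Delta)w_*-\nb(\varphi Y)
\]
is supported in $1\le\varrho\le2$. It is a combination of $\mathsf Sx$, $Yx$ and $\Theta$ with radial coefficients. By parity, and since $\Theta$ has mean zero on spheres, $\int f_*=\int x\times f_*=0$.

We claim that $f_*=-\nb\cdot F$ for a symmetric $F\in C_c^\I(\Omega)$, where $\Omega=\{1/2<\varrho<3\}$. By Bogovskii's theorem, every mean zero function in $C_c^\I(\Omega)$ is the divergence of a field in $C_c^\I(\Omega)$ \cite[Section III.3]{Galdi}. Write $-f_*^i=\partial_jA^{ij}$. Since $\int x\times f_*=0$, we can also write $A^{ij}-A^{ji}=\partial_kC^{ijk}$ with $C^{ijk}=-C^{jik}$. Then
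\[
F^{ij}=A^{ij}-\tfrac12\partial_k\big(C^{ijk}-C^{ikj}-C^{jki}\big)
\]
is symmetric. The bracket is antisymmetric in $j$ and $k$, so $\partial_jF^{ij}=-f_*^i$, as claimed.

Given $x_0\in\Omega$, choose six unit vectors $e^{(i)}$, none parallel to $w_*(x_0)$, such that the $e^{(i)}\otimes e^{(i)}$ form a basis of the symmetric matrices. Choose unit vectors $n^{(i)}\perp e^{(i)}$ with $w_*\cdot n^{(i)}\ne0$ near $x_0$. A partition of unity then gives $F=\alpha w_*$, where $\alpha$ is a finite sum of coefficients $w\mapsto c(x)(w\cdot n)e\otimes e$ with $c\in C_c^\I$ and $n\perp e$. Thus $L_\alpha(1)w_*=0$.

Finally, if $\psi\in C_c^\I$ equals $1$ on the support of $c$, then
\[
6c=(c+\psi)^3+(c-\psi)^3-2c^3,\qquad4c=(c+\psi)^2-(c-\psi)^2 .
\]
So $\alpha$ is a finite sum of elementary coefficients, for either value of $d$.
\end{proof}

\subsection{Replacing a coefficient by a flow}

Fix an elementary coefficient $\beta$, and use orthonormal coordinates in which $n=e_1$ and $e=e_3$. Let $(y,\tau)\in\T^3\times\T$ be fast variables, and let $\langle\cdot\rangle$ denote the mean in $y$. We use the divergence free profile
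\begin{align*}
V&=\mp\Big(\sqrt2\cos y_2,\ \sqrt2\cos y_3,\ \cos y_1+\cos(y_1+y_2)\Big)&&\text{if }d=3,\\
V&=\cos(y_1\mp\tau)\,e_3&&\text{if }d=2,
\end{align*}
where upper and lower signs correspond to those in \eqref{elem}. Given a constant vector $v_0=w$, define trigonometric polynomials $v_i$ and $\pi_i$, with mean zero in $y$, by
\begin{equation}\label{cell}
(\partial_\tau-\Delta_y)v_i+\nb_y\pi_i+\nb_y\cdot(V\odot v_{i-1})=0,\qquad\nb_y\cdot v_i=0\qquad(1\le i\le d).
\end{equation}
They depend linearly on $w$.

\begin{lemma}\label{mean}
We have $\langle V\odot v_{i-1}\rangle=0$ for $1\le i<d$, and $\langle V\odot v_{d-1}\rangle=\pm c_d\,w_1\,e_3\otimes e_3$.
\end{lemma}

\begin{proof}
Clearly $\langle V\odot v_0\rangle=0$. If $d=2$, then
\[
v_1=\tfrac12w_1\big(\sin(y_1\mp\tau)\pm\cos(y_1\mp\tau)\big)e_3,
\]
and the claim follows.

Let $d=3$. The profile $V$ is even and $v_1=\Delta^{-1}(w\cdot\nb V)$ is odd, so $\langle V\odot v_1\rangle=0$. The mean $\langle V\odot v_2\rangle$ is cubic in $V$, so it suffices to treat the lower sign. Only triples of wave vectors with sum zero contribute, and none of these contains $\pm e_3$. We may therefore delete the second component of $V$. Then $V=(b,0,\phi)$ and $v_1=(b',0,\phi')$, where
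\begin{align*}
b&=\sqrt2\cos y_2,&\phi&=\cos y_1+\cos(y_1+y_2),\\
b'&=\sqrt2\,w_2\sin y_2,&\phi'&=w_1\sin y_1+\tfrac12(w_1+w_2)\sin(y_1+y_2).
\end{align*}
From \eqref{cell}, $v_2=\Delta^{-1}(b\,\partial_1\phi'+b'\partial_1\phi)\,e_3$. This has mean zero in $y_1$, so $\langle b\,v_2\rangle=0$. Since $\Delta^{-1}\phi=-\cos y_1-\frac12\cos(y_1+y_2)$, we compute
\[
\langle(\Delta^{-1}\phi)\,b\,\partial_1\phi'\rangle=-\tfrac{\sqrt2}4\big(w_1+\tfrac12w_2\big),\qquad
\langle(\Delta^{-1}\phi)\,b'\,\partial_1\phi\rangle=\tfrac{\sqrt2}8w_2 .
\]
The mean $\langle V\odot v_2\rangle$ is $e_3\otimes e_3$ times twice the sum of these numbers. It equals $-c_3w_1\,e_3\otimes e_3$.
\end{proof}

Let $k$ be a large integer and $\delta=k^{-1/d}$. Suppose $v(x,t,y,\tau)$ is smooth and compactly supported in $x$, and is a trigonometric polynomial in $(y,\tau)$ with $\langle v\rangle=0$ and $\nb_y\cdot v=0$. Put $\Psi=-\Delta_y^{-1}\curl_yv$ and
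\[
\{v\}_k=k^{-1}\curl\big(\Psi(x,t,kx,k^2t)\big)=\big(v+k^{-1}\curl_x\Psi\big)(x,t,kx,k^2t).
\]
This field is divergence free and compactly supported. The flow which will replace $\beta$ is
\begin{equation}\label{Wk}
W_k=k\delta\,\{aV\}_k .
\end{equation}

\begin{lemma}\label{conv}
There is a universal $\e_3>0$ such that the following hold if $\|a\|_{C^2}+\|a\|_{L^9}\le\e_3$.
\begin{enumerate}
\item[(a)] For $\la\in\D$ and all large $k$, the operators $L_\beta(\la)$ and $L_{W_k}(\la)$ are invertible. The inverses $L_{W_k}(\la)^{-1}$ map the unit ball of $\mathcal F$ into a fixed set which is bounded in $\mathcal H$ and precompact in $L^2_\loc$.
\item[(b)] If $\la_k\to\la$ in $\D$ and $h_k\to h$ in $\mathcal F$, then $L_{W_k}(\la_k)^{-1}h_k\to L_\beta(\la)^{-1}h$ in $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\|\beta\|_{L^\I}$ is small, a Neumann series inverts $L_\beta(\la)$. The operator $L_{W_k}(\la)$ is Fredholm of index zero, so it suffices to estimate solutions $w\in\mathcal V$ of $L_{W_k}(\la)w=h$.

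Let $d=3$. By Lemmas \ref{embed} and \ref{osc},
\[
\limsup_{k\to\I}\|W_k\|_X\lesssim\limsup_{k\to\I}\|W_k\|_{\BB_{9,3}}\lesssim\|a\|_{L^9}.
\]
Write $h=h_0+\PP\nb\cdot F$ with $\|h_0\|_{L^2}+\|F\|_{L^2}\lesssim\|h\|_{\mathcal F}$. Then $w=\mathcal R(\la)h_0+\mathcal G(\la)F$, with background $W_k$. Estimate \eqref{R1}, with $m=\mu=2$ and $r=\I$, gives $\|w\|_{L^2}\lesssim\|h\|_{\mathcal F}$. Next apply \eqref{apriori} with $m=3$, for which $L^2\subset Z_3$. It bounds $\sup_j2^{j/3}|P_jw|$ in $L^{9/4,\I}+L^{3,\I}\subset L^2_\loc$. So $w-S_Nw\to0$ in $L^2_\loc$ as $N\to\I$, uniformly for $\|h\|_{\mathcal F}\le1$. This gives the compactness.

Let $d=2$. The inequality $k\le2(1+|\xi|^2)^{1/2}(1+|\xi\pm ke_1|^2)^{1/2}$ shows that multiplication by $k^{1/2}e^{\pm ikx_1}$ is bounded from $H^{1/2}$ to $H^{-1/2}$, uniformly in $k$. Hence
\[
\|W_k\odot w\|_{H^{-1/2}}\lesssim\|a\|_{C^2}\|w\|_{H^{1/2}}.
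\]
Plancherel's theorem in $(x,t)$ now gives
\[
\|w\|_{L^2H^{1/2}}+\|\partial_tw\|_{L^2H^{-3/2}}\lesssim\|h\|_{\mathcal F}+\e_3\|w\|_{L^2H^{1/2}} .
\]
We absorb the last term and apply the Aubin-Lions lemma.

(b) By (a) and density, we may assume $h=L_\beta(\la)w$ with $w\in\mathcal V$ smooth. Form $v_i$ and $\pi_i$ from $v_0=w(x,t)$, and set
\[
w^{(k)}=w+\sum_{i=1}^d\delta^i\{a^iv_i\}_k .
\]
Then $w^{(k)}\to w$ in $\mathcal H$. By (a), it is enough to show that $L_{W_k}(\la)w^{(k)}\to L_\beta(\la)w$ in $\mathcal F$.

Below, all profiles are evaluated at $(y,\tau)=(kx,k^2t)$, and $\approx$ denotes equality up to $O(\delta)$ in $L^2(\T;H^{-1})$. By Lemma \ref{osc}, a fixed compactly supported profile with mean zero in $y$ is $O(k^{-1})$ in this space. Hence, for $1\le i\le d$,
\[
(\la+\partial_t-\Delta)\,\delta^i\{a^iv_i\}_k\approx k^2\delta^ia^i(\partial_\tau-\Delta_y)v_i .
\]
Since $k\delta^d=1$, Lemma \ref{mean} gives
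\[
W_k\odot w^{(k)}=\beta w+\sum_{i=1}^dk\delta^ia^i\big(V\odot v_{i-1}-\langle V\odot v_{i-1}\rangle\big)+O(\delta),
\]
with an error which is uniform and supported in a fixed compact set. Therefore
\[
\nb\cdot(W_k\odot w^{(k)})\approx\nb\cdot(\beta w)+\sum_{i=1}^dk^2\delta^ia^i\,\nb_y\cdot(V\odot v_{i-1}).
\]
Adding these relations and using \eqref{cell}, we get
\[
L_{W_k}(\la)w^{(k)}-L_\beta(\la)w\approx-\PP\sum_ik^2\delta^ia^i\nb_y\pi_i\approx-\PP\nb\sum_ik\delta^ia^i\pi_i=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{replace}
Let $\beta$ be as in Lemma \ref{conv} and let $\gamma$ be any coefficient. If $\gamma+\beta$ has an eigenvalue in $\D$, then so does $\gamma+W_k$ for all large $k$.
\end{proposition}

\begin{proof}
For $\la\in\D$ define compact operators on $\mathcal H$, analytic in $\la$, by
\[
C_k(\la)w=L_{W_k}(\la)^{-1}\PP\nb\cdot(\gamma w),\qquad C(\la)w=L_\beta(\la)^{-1}\PP\nb\cdot(\gamma w).
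\]
The eigenvalues of $\gamma+W_k$ in $\D$ are the points at which $I+C_k(\la)$ is not invertible, and likewise for $\gamma+\beta$ and $I+C(\la)$. Let $\la_0\in\D$ be an eigenvalue of $\gamma+\beta$, with eigenfunction $w_0$. Choose a circle $\mathcal C\subset\D$, centered at $\la_0$, on which $\gamma+\beta$ has no eigenvalue. Suppose that $\gamma+W_k$ has no eigenvalue in $\D$ along a sequence $k\to\I$.

We claim that $(I+C_k(\la))^{-1}$ is bounded on $\mathcal C$, uniformly along this sequence. Otherwise, along a subsequence, there are $\la_k\to\la$ in $\mathcal C$ and unit vectors $z_k\in\mathcal H$ with $z_k+C_k(\la_k)z_k\to0$. By Lemma \ref{conv}(a) we may assume that $z_k$ converges in $L^2_\loc$ to some $z\in\mathcal H$. Then $\gamma z_k\to\gamma z$ in $L^2$. By Lemma \ref{conv}(b), $C_k(\la_k)z_k\to C(\la)z$ in $\mathcal H$. It follows that $z_k\to z$ in $\mathcal H$, that $\|z\|=1$, and that $z+C(\la)z=0$. This contradicts the choice of $\mathcal C$ and proves the claim.

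By the maximum principle, $(I+C_k(\la_0))^{-1}$ is uniformly bounded too. But $(I+C_k(\la_0))w_0\to0$ by Lemma \ref{conv}(b). So $w_0=0$, a contradiction.
\end{proof}

\subsection{Small unstable flows}

\begin{proof}[Proof of Theorems \ref{thm.unst} and \ref{thm.time}(b)]
By Besov embeddings we may assume that $p$ and $q$ are finite, and that either $p>3d$, or $p=3d$ and $q>d$.

\smallskip\noindent\emph{Construction.} Let $\alpha$ be given by Lemma \ref{alpha}, as a sum of $J$ elementary coefficients. Divide each of them into $N$ equal parts. This gives $\alpha=\beta_1+\dots+\beta_{JN}$, where the amplitude $a_i$ of $\beta_i$ is $N^{-1/d}$ times one of $J$ fixed functions. For large $N$, Lemma \ref{conv} applies to every $\beta_i$.

Set $U^0=0$. Suppose $U^{i-1}$ has been chosen so that $U^{i-1}+\sum_{l\ge i}\beta_l$ has an eigenvalue in $\D$. Let $W_k$ be the flow \eqref{Wk} for $\beta_i$, and put $U^i=U^{i-1}+W_{k_i}$. By Proposition \ref{replace}, $U^i+\sum_{l>i}\beta_l$ has an eigenvalue in $\D$ for every sufficiently large $k_i$. The final field $U=U^{JN}$ is real, smooth, divergence free and compactly supported in $x$. It has an eigenvalue $\la\in\D$.

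\smallskip\noindent\emph{Size of $U$.} By Lemma \ref{osc}, at the $i$th step we have
\[
\sup_t\|W_k\|_{\BB_{p,1}}\le Ck^{\frac3p-\frac1d}\big(\|a_i\|_{L^p}+o(1)\big)\qquad(k\to\I).
\]
If $p>3d$, then $U$ is as small as we please once the $k_i$ are large.

Let $p=3d$. As $k\to\I$, the part of the Besov norm of $W_k$ coming from outside a window $2^j\sim k$ tends to zero, by Lemma \ref{osc}. So does the part of the norm of $U^{i-1}$ coming from inside this window. For large $k_i$ we thus have
\[
\sup_t\|U^i\|_{\BB_{p,q}}^q\le\sup_t\|U^{i-1}\|_{\BB_{p,q}}^q+CN^{-q/d},
\]
with $C$ independent of $i$ and $N$. Hence $\sup_t\|U\|^q_{\BB_{p,q}}\le CJN^{1-q/d}$. This is small for large $N$ because $q>d$.

\smallskip\noindent\emph{Size of the force when $d=3$.} Put
\[
P=-\sum_ik_i^{4/3}a_i^2,\qquad f=-\Delta U+\nb\cdot(U\otimes U+PI).
\]
The norm of $\Delta U$ in $\dot B^{-3+3/p}_{p,q}$ is controlled by $\|U\|_{\BB_{p,q}}$. The tensor $U\otimes U+PI$ is the sum over $i$ of
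\[
U^{i-1}\odot W_k+W_k\otimes W_k-k^{4/3}a_i^2I,\qquad k=k_i .
\]
Here $W_k=k^{2/3}a_iV(kx)+k^{-1/3}\nb a_i\times\Psi(kx)$, where $V$ is even, $\Psi=-\Delta^{-1}\curl V$ is odd, and $\langle V\otimes V\rangle=I$. So this expression consists of finitely many waves as in Lemma \ref{osc}, with factors of size at most $k^{4/3}$, plus $k^{-2/3}$ times a fixed test function. Its norm in $\dot B^{-2+3/p}_{p,1}$ is $O(k^{-2/3+3/p})$, which tends to zero. Thus $f$ is also small if each $k_i$ is chosen large enough.

\smallskip\noindent\emph{Nonlinear instability.} Let $w\ne0$ satisfy $L_U(\la)w=0$. Then $e^{\la t}w$ is a finite energy solution of the linearization of \eqref{PNS}, and $\operatorname{Re}\la>1/2$. Since $U$ is bounded, Duhamel's formula and periodicity show that $w(0)\in L^3$. Also $w(0)\ne0$, by uniqueness for the linear equation.

Run Kato's iteration \cite{Kato} for \eqref{mild} in the norm $\sup_{0<t\le T}(\|u\|_{L^3}+t^{1/8}\|u\|_{L^4})$. The terms containing $U$ have operator norm $O(T^{1/2}\|U\|_{L^\I})$. After finitely many short time steps, we find that $\Phi(u_0)=u(2\pi)$ is defined and continuous near $0$ in $L^3_\sigma$, and that
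\[
\Phi(u_0)=\mathcal Mu_0+O(\|u_0\|_{L^3}^2).
\]
Here $\mathcal M$ is the time $2\pi$ map of the linearized equation. Its complexification has the eigenvalue $e^{2\pi\la}$, of modulus greater than $1$. By Theorem \ref{henry}, $U$ is unstable.
\end{proof}

\end{document}
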